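\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newenvironment{stm}[2]%
  {\par\medskip\noindent{\scshape #1~#2.}\ \itshape\ignorespaces}{\par\medskip}
\newenvironment{rem}[1][Remark]%
  {\par\smallskip\noindent\textit{#1.}\ \ignorespaces}{\par\smallskip}

\newcommand{\On}{\mathcal{O}_n}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fix}{\operatorname{fix}}

\title{Orbits and ranks of random products of order-preserving mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgins found the distribution of the number of orbits of a random member of the
semigroup $\mathcal{O}_n$ of order-preserving mappings on $\{1,2,\dots,n\}$. We
solve the same problem for a product of any number $k$ of independent random
members: the orbit number of the product is distributed exactly as the least of
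the orbit numbers of the factors. This holds whenever the fibre sizes of each
factor are exchangeable. For uniform factors and $k\le n$ the mean orbit number
is $\frac12\sqrt{\pi n/k}+O(\sqrt{k/n})$. We also find the probability that the
product equals any given mapping, and the joint limiting distribution of its rank
and orbit number for every rate of growth of $k$. For products of $k$ decreasing
order-preserving mappings the orbit number has a negative binomial limit, with
mean $32/\pi-9$ when $k=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n$ be the chain $1<2<\cdots<n$, and let $T_n$ be the semigroup of all
mappings of $X_n$ into itself, written on the right. The mappings $\alpha$ with
$1\alpha\le2\alpha\le\cdots\le n\alpha$ form the semigroup $\On$ of
\emph{order-preserving} mappings. Those members of $\On$ that are also
\emph{decreasing}, in that $i\alpha\le i$ for every $i$, form the semigroup
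$\Cn$. Our subject is the product of $k$ independent random members of one of
these semigroups. We study its \emph{rank}, which is the size of its image, and
the number of its \emph{orbits}, which are the components of the digraph with
arcs $i\to i\alpha$.

Higgins \cite{H93} determined the distribution of the orbit number of one
uniformly chosen mapping. In $\On$ there is a single orbit with probability
$2/(n+1)$ and the mean orbit number is $\frac12\sqrt{\pi n}+o(1)$, whereas in
$\Cn$ the orbit number has a limiting distribution with mean $3$. Laradji and
Umar \cite{LU} refined the count in $\On$ according to the greatest point of the
image, and Ay{\i}k, Ay{\i}k and Ko\c{c} \cite{AAK} counted the members of $\On$
and $\Cn$ with a prescribed set of fixed points. These results all concern a
single mapping. For a product of $k$ random members of $\On$, with $k$ fixed,
Higgins showed that the rank is concentrated around $n/(k+1)$ (see \cite{H90} and
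\cite[Theorem~2.5]{H93}). We know of no earlier result on the orbit number of
such a product. Long products in $T_n$ are studied in \cite{DS,GHS}.

A fixed point of a product in $\On$ need not be fixed by any of the factors.
Nevertheless our main theorem (Theorem~2.2) states that \emph{the orbit number of
a product of independent random members of $\On$ has the same distribution as the
minimum of their orbit numbers}. The factors need not be uniform or identically
distributed; we require only that each has exchangeable fibre sizes. To state the
uniform case, define for positive integers $r$ and $m$
\[
\lambda_r(m)=\prod_{i=0}^{r-1}\frac{m-i}{m+i}.
\]
This is zero if $r>m$ and is $m!\,(m-1)!/\bigl((m-r)!\,(m+r-1)!\bigr)$ otherwise.
Then for all $n$, $k$ and $r$,
\[
\Pr(\alpha_1\alpha_2\cdots\alpha_k\text{ has at least $r$ orbits})=\lambda_r(n)^k .
\]
The case $k=1$ is the distribution found by Higgins. From the general case we
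recover the distribution of the product itself (Theorem~2.8). This lets us
replace the law of large numbers for the rank by a central limit theorem, with an
error bound, that is valid for all $k=o(n)$ (Theorem~2.14).

The following standard results will be needed. We write $[u^m]f$ for the
coefficient of $u^m$ in $f$. The first is a form of Lagrange's inversion formula
(see \cite{Gessel}).

\begin{stm}{Result}{1.1}
Let $\phi,\psi$ be formal power series over a field of characteristic zero, with
$\phi(0)\ne0$, and let $T=T(z)$ be the power series satisfying $T=z\phi(T)$. Then
\[
\sum_{m\ge0}z^m\,[u^m]\psi(u)\phi(u)^m=\frac{\psi(T)}{1-z\phi'(T)}.
\]
\end{stm}

The second is due to Laguerre (see \cite[Part~V]{PS}).

\begin{stm}{Result}{1.2}
If the real polynomial $\sum a_mz^m$ has only real zeros, then so has
$\sum a_mz^m/m!$.
\end{stm}

The third is Harper's method \cite{Harper} combined with the Berry--Esseen
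inequality (see \cite{Pitman}). Here $\Phi$ is the standard normal distribution
function.

\begin{stm}{Result}{1.3}
Let $Y$ take values in $\{0,1,\dots,n\}$ and have variance $\sigma^2>0$. If the
polynomial $\E(z^Y)$ has only real zeros, then $Y$ is distributed as a sum of
independent Bernoulli variables, and
$|\Pr(Y-\E(Y)\le y\sigma)-\Phi(y)|\le c/\sigma$ for all real $y$, where $c$ is an
absolute constant.
\end{stm}

We also need three binomial identities, of which the first is an inverse relation
of a classical kind (compare \cite{Riordan}). For $1\le s\le j$ put
\[
c(s,j)=(-1)^{j-s}\,\frac{(2j-1)\,(j+s-2)!}{s!\,(s-1)!\,(j-s)!}.
\]

\begin{stm}{Result}{1.4}
Let $m$ and $s$ be positive integers.
\begin{enumerate}
\item[(i)] $\sum_{j\ge s}c(s,j)\lambda_j(m)$ is $1$ if $m=s$ and $0$ otherwise.
\item[(ii)] $\sum_{j\ge1}(2j-1)\lambda_j(m)=m$ and
$\sum_{j\ge1}(2j-1)j(j-1)\lambda_j(m)=m(m-1)$.
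\end{enumerate}
\end{stm}

Part (i) is immediate if $m\le s$. For $m>s$ and $s\le j\le m$ let
\[
h_j=\frac{(j+s-2)!}{(j-s)!\,(m-j)!\,(m+j-1)!},\qquad g_j=(j-s)(m+j-1)h_j,
\]
and let $g_{m+1}=0$. Then $g_{j+1}=(j+s-1)(m-j)h_j$, so that
$g_j+g_{j+1}=(m-s)(2j-1)h_j$. The sum in (i) is therefore a multiple of
$\sum_{j=s}^m(-1)^j(g_j+g_{j+1})$, which vanishes because $g_s=g_{m+1}=0$. For
(ii), the relation $(m+j)\lambda_{j+1}(m)=(m-j)\lambda_j(m)$ shows that for any
function $p$
\[
\sum_{j=1}^m\lambda_j(m)\bigl((m+j-1)p(j)-(m-j)p(j+1)\bigr)=mp(1).
\]
The choice $p=1$ gives the first identity. The choice $p(j)=(j-1)^2+m$ gives
$\sum(2j-1)(j^2-j+1)\lambda_j(m)=m^2$, and the second identity follows by
subtraction.

Products in $\On$ are treated in Section~2 and products in $\Cn$ in Section~3.
Related results for $T_n$ and for models in population genetics are noted as they
arise.

\begin{rem}[Notation]
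The number of fixed points of $\alpha$ is $\fix\alpha$. The \emph{profile} of
$\alpha\in\On$ is the sequence $(\nu_1,\dots,\nu_n)$ of its fibre sizes
$\nu_j=\nu_j(\alpha)=|j\alpha^{-1}|$. Each sequence of $n$ non-negative integers
with sum $n$ is the profile of exactly one member of $\On$. Hence
$|\On|=\binom{2n-1}{n-1}$, and the set $J_s$ of members of rank $s$ has order
$\binom ns\binom{n-1}{s-1}$. A random member of $\On$ is \emph{exchangeable} if
the distribution of its profile is invariant under permutations of the
coordinates. Examples are a uniform member of $\On$, a uniform member of $J_s$,
and the mapping obtained by sorting the values of a uniform member of $T_n$.
Constants implied by the $O$ symbol are absolute.
\end{rem}

\begin{stm}{Proposition}{1.5}
For $\alpha\in\On$, the number of orbits, the number of fixed points, and the
number of $j\in X_n$ with $\nu_1+\cdots+\nu_j=j$ are all equal.
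\end{stm}

\begin{proof}
Each orbit contains exactly one cycle, and this is a fixed point because every
sequence $i,i\alpha,i\alpha^2,\dots$ is monotonic (see
\cite[Proposition~1.5]{H93}). Now put $d_j=\nu_1+\cdots+\nu_j-j$, so that
$d_0=d_n=0$. The fibre $j\alpha^{-1}$ consists of those $i$ with
$d_{j-1}+j-1<i\le d_j+j$. Thus $j$ is fixed if and only if
$d_{j-1}\le0\le d_j$.

Let $a<b$ be consecutive zeros of $d$. Since $d_j\ge d_{j-1}-1$, the sequence
cannot pass from a positive to a negative value without vanishing. So
$d_{a+1},\dots,d_{b-1}$ consists of a run of negative terms followed by a run of
positive terms, either run being possibly empty. It follows that exactly one $j$
with $a<j\le b$ is fixed, namely the least one with $d_j\ge0$.
\end{proof}

\section{Products of order-preserving mappings}

We begin with a single mapping, and express the distribution of its orbit number
in terms of its profile.

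\begin{stm}{Theorem}{2.1}
If $\alpha$ is an exchangeable random member of $\On$, then
\[
\Pr(\fix\alpha\ge r)=\E(\nu_1\nu_2\cdots\nu_r)\quad\text{for } r=1,2,\dots,n.
\]
\end{stm}

\begin{proof}
Let $x_0,x_1,\dots$ be indeterminates, and let $\phi(u)=\sum_{i\ge0}x_iu^i$. Call
a sequence $(\nu_1,\dots,\nu_m)$ of non-negative integers \emph{balanced} if its
sum is $m$, and give it the weight $z^mx_{\nu_1}\cdots x_{\nu_m}$. By Result~1.1
the total weight of the balanced sequences, including the empty one, is
\[
G=\sum_{m\ge0}z^m[u^m]\phi(u)^m=\frac1{1-z\phi'(T)}.
\]
Call a non-empty balanced sequence \emph{prime} if none of its proper non-empty
initial segments is balanced, and let $I$ be the total weight of the primes.
Every balanced sequence is a concatenation of primes in just one way, so
$G=1/(1-I)$. Hence $I=z\phi'(T)$.

By Proposition~1.5, the profile of $\gamma\in\On$ has $\fix\gamma$ prime factors.
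The sequences with at least $r$ prime factors have total weight
$I^rG=z^r\phi'(T)^r/(1-z\phi'(T))$. Using Result~1.1 with $\psi=(\phi')^r$ we
obtain
\begin{align*}
\sum_{\gamma\in\On:\ \fix\gamma\ge r}\ \prod_{j=1}^nx_{\nu_j(\gamma)}
&=[u^{n-r}]\phi'(u)^r\phi(u)^{n-r}=[u^n]\bigl(u\phi'(u)\bigr)^r\phi(u)^{n-r}\\
&=\sum_{\gamma\in\On}\nu_1(\gamma)\cdots\nu_r(\gamma)\prod_{j=1}^nx_{\nu_j(\gamma)}.
\end{align*}
Each monomial that occurs corresponds to a class $A$, consisting of all mappings
whose profiles are rearrangements of a given one. Comparing coefficients gives
\[
|\{\gamma\in A:\fix\gamma\ge r\}|=\sum_{\gamma\in A}\nu_1(\gamma)\cdots\nu_r(\gamma).
\]
This proves the theorem when $\alpha$ is uniform on $A$, and every exchangeable
distribution is a mixture of such uniform distributions.
\end{proof}

\begin{rem}
The right-hand side in Theorem~2.1 is the probability that $\alpha$ is one-to-one
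on an independent, uniformly chosen $r$-subset of $X_n$. There is a parallel in
$T_n$, where Hansen and Jaworski \cite{HJ} express the distribution of the number
of cycle points through mixed moments of exchangeable in-degrees.
\end{rem}

We come to the main theorem. The numbers $\E(\nu_1\cdots\nu_r)$ are the
eigenvalues found by Cannings \cite{Cannings} for a population with exchangeable
family sizes, and the second paragraph of the proof is essentially his
calculation. Theorem~2.1 is what connects it with orbits.

\begin{stm}{Theorem}{2.2}
Let $\alpha_1,\dots,\alpha_k$ be independent exchangeable random members of
$\On$. Then $\alpha_1\cdots\alpha_k$ is exchangeable, and
\[
\Pr\bigl(\fix(\alpha_1\cdots\alpha_k)\ge r\bigr)=\prod_{i=1}^k\Pr(\fix\alpha_i\ge r)
\quad\text{for } r=1,2,\dots,n.
\]
That is, $\fix(\alpha_1\cdots\alpha_k)$ has the same distribution as
$\min_i\fix\alpha_i$.
\end{stm}

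\begin{proof}
By induction it suffices to treat two factors $\alpha$ and $\beta$. We have
\[
\nu_j(\alpha\beta)=\sum_{i\in j\beta^{-1}}\nu_i(\alpha).
\]
Let $B_1,\dots,B_n$ be disjoint sets, possibly empty, with union $X_n$. As
$\alpha$ is exchangeable, the distribution of the vector
$\bigl(\sum_{i\in B_j}\nu_i(\alpha)\bigr)_{1\le j\le n}$ depends only on
$b=(|B_1|,\dots,|B_n|)$. Call it $Q_b$. By reordering the sets $B_j$ we see that
a permutation of the coordinates carries $Q_b$ to $Q_{b'}$, where $b'$ is the
same permutation of $b$. The distribution of the profile of $\alpha\beta$ is the
mixture of the $Q_b$ in which $b$ is distributed as the profile of $\beta$. Since
$b$ and $b'$ have equal probability, $\alpha\beta$ is exchangeable.

Now fix $\beta$ and expand $\nu_1(\alpha\beta)\cdots\nu_r(\alpha\beta)$. There
are $\nu_1(\beta)\cdots\nu_r(\beta)$ terms
$\nu_{i_1}(\alpha)\cdots\nu_{i_r}(\alpha)$. In each of them the indices are
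distinct, because they lie in different fibres of $\beta$, and so each term has
mean $\E(\nu_1(\alpha)\cdots\nu_r(\alpha))$. Averaging over $\beta$ gives
\[
\E\bigl(\nu_1(\alpha\beta)\cdots\nu_r(\alpha\beta)\bigr)
=\E\bigl(\nu_1(\alpha)\cdots\nu_r(\alpha)\bigr)\,
 \E\bigl(\nu_1(\beta)\cdots\nu_r(\beta)\bigr).
\]
It remains to apply Theorem~2.1 to $\alpha$, $\beta$ and $\alpha\beta$.
\end{proof}

For the rest of this section, $Y_{n,k}$ and $Z_{n,k}$ denote the rank and the
orbit number of a product of $k$ independent uniform members of $\On$.

\begin{stm}{Corollary}{2.3}
Let $1\le r\le n$.
\begin{enumerate}
\item[(i)] $\Pr(Z_{n,k}\ge r)=\lambda_r(n)^k$. In particular,
\[
\Pr(Z_{n,k}=1)=1-\Bigl(\frac{n-1}{n+1}\Bigr)^k,\qquad
\E(Z_{n,k})=\sum_{j=1}^n\lambda_j(n)^k.
\]
\item[(ii)] If $\alpha_1,\dots,\alpha_k$ are independent and $\alpha_i$ is
uniform on $J_{s_i}$, then
\[
\Pr\bigl(\fix(\alpha_1\cdots\alpha_k)\ge r\bigr)
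=\prod_{i=1}^k\frac{\lambda_r(s_i)}{\lambda_r(n)}.
\]
\end{enumerate}
\end{stm}

\begin{proof}
By Theorems~2.1 and~2.2 we need only find the mean of $\nu_1\cdots\nu_r$ over
$\On$ and over $J_s$. Its sum over $\On$ is
\[
[x^n]\Bigl(\frac{x}{(1-x)^2}\Bigr)^r\Bigl(\frac1{1-x}\Bigr)^{n-r}
=\binom{2n-1}{n-r}=\lambda_r(n)\,|\On|.
\]
Its sum over $J_s$ is zero if $s<r$, and otherwise is
\[
\binom{n-r}{s-r}[x^n]\Bigl(\frac{x}{(1-x)^2}\Bigr)^r\Bigl(\frac x{1-x}\Bigr)^{s-r}
=\binom{n-r}{s-r}\binom{n+r-1}{s+r-1}=\frac{\lambda_r(s)}{\lambda_r(n)}\,|J_s|.
\qedhere
\]
\end{proof}

Putting $k=1$ in (i) gives the mean $4^{n-1}/\binom{2n-1}{n-1}$, the probability
$2/(n+1)$ and the distribution that appear in Theorems~2.11, 2.12 and~3.12 of
\cite{H93}. To obtain asymptotic formulae that are uniform in $k$ we use the next
estimate.

\begin{stm}{Lemma}{2.4}
Let $n,K,j$ be positive integers, and put $t=K/n$, $u=j(j-1)$ and $v=tu^2/n^2$.
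Then $0\le\lambda_j(n)^K\le e^{-tu}$, and
\[
\lambda_j(n)^K=e^{-tu}\bigl(1+O(v)\bigr),\qquad
\lambda_j(n)^K=e^{-tu}\Bigl(1-\frac v6+O\Bigl(v^2+\frac{vu}{n^2}\Bigr)\Bigr).
\]
\end{stm}

\begin{proof}
The inequalities are trivial if $j>n$. For $j\le n$ we have
\[
-K\log\lambda_j(n)
=2K\sum_{i=0}^{j-1}\Bigl(\frac in+\frac{i^3}{3n^3}+\frac{i^5}{5n^5}+\cdots\Bigr)=tu+w,
\]
where $w\ge0$, and again the inequalities hold. Suppose that $j-1\le n/2$. Since
$\sum_{i<j}i^3=u^2/4$ and $\sum_{i<j}i^5\le u^3$, we have
$w=v/6+O(vu/n^2)=O(v)$, and both estimates follow. If $j-1>n/2$ then
$v>Kn/16\ge1/16$, and both estimates are consequences of the inequalities.
\end{proof}

\begin{stm}{Theorem}{2.5}
For all positive integers $n,k,r$,
\[
\Pr(Z_{n,k}\ge r)=e^{-kr(r-1)/n}+O\bigl(1/(kn)\bigr).
\]
Moreover $\E(Z_{n,k})=\frac12\sqrt{\pi n/k}+O\bigl(\sqrt{k/n}\bigr)$ for
$1\le k\le n$.
\end{stm}

\begin{proof}
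Apply Lemma~2.4 with $K=k$ and $j=r$. As $v=(tu)^2/(kn)$, the error in the first
formula is $O(e^{-tu/2}/(kn))$, which proves that formula. For $0<t\le1$, Poisson
summation gives
\[
\sum_{r\ge1}e^{-tr(r-1)}=\frac{e^{t/4}}2\sum_{r\in\mathbb Z}e^{-t(r-\frac12)^2}
=\frac{e^{t/4}}2\sqrt{\frac\pi t}\sum_{m\in\mathbb Z}(-1)^me^{-\pi^2m^2/t}
=\frac12\sqrt{\frac\pi t}+O(\sqrt t).
\]
The same formula with $t/2$ in place of $t$ shows that the errors sum to
$O(t^{-1/2}/(kn))=O(\sqrt t)$.
\end{proof}

Thus the conclusion of \cite[Theorem~2.11]{H93} extends to
$\E(Z_{n,k})-\frac12\sqrt{\pi n/k}\to0$ whenever $k=o(n)$.

We turn to the distribution of the product itself. The first step is to show that
the number of factorizations of a mapping depends only on its rank.

\begin{stm}{Lemma}{2.6}
Let $\gamma\in J_s$ and $s\le a,b\le n$. The number of pairs
$(\alpha,\beta)\in J_a\times J_b$ with $\alpha\beta=\gamma$ is
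\[
\binom{n-s}{a-s}\binom{n-s}{b-s}\binom{n+s-1}{a+b-1}.
\]
The number of such pairs in $J_a\times\On$ is
$\binom{n-s}{a-s}\binom{2n-1}{n-a}$.
\end{stm}

\begin{proof}
Each $\alpha\in J_a$ is uniquely a product $\sigma\iota$ of an order-preserving
surjection $\sigma\colon X_n\to X_a$ and an order-preserving injection
$\iota\colon X_a\to X_n$. The surjection is specified by the $a-1$ pairs
$(i,i+1)$ that it separates. If $\alpha\beta=\gamma$ then these include the $s-1$
pairs separated by $\gamma$, which leaves $\binom{n-s}{a-s}$ choices for
$\sigma$. For each of them $\gamma=\sigma\delta$ for a unique
$\delta\colon X_a\to X_n$, which is order-preserving and of rank $s$. We must
count the pairs $(\iota,\beta)$ with $\iota\beta=\delta$.

Let $m_j=|j\delta^{-1}|$. An order-preserving mapping is determined by its fibre
sizes, so $\iota\beta=\delta$ if and only if the image of $\iota$ has exactly
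$m_j$ points in $j\beta^{-1}$ for every $j$. For given $\beta$ there are
therefore $\prod_j\binom{\nu_j(\beta)}{m_j}$ choices of $\iota$. We sum over
$\beta$, letting $x$ mark the size of a fibre and $y$ mark a non-empty fibre. An
index $j$ contributes the factor $yx^{m_j}(1-x)^{-m_j-1}$ if $m_j>0$, and the
factor $1+xy/(1-x)$ if $m_j=0$. The product of these factors is
\begin{equation}\tag{2.7}
\frac{y^sx^a}{(1-x)^{a+s}}\Bigl(1+\frac{xy}{1-x}\Bigr)^{n-s}.
\end{equation}
The coefficient of $x^ny^b$ in (2.7) is $\binom{n-s}{b-s}\binom{n+s-1}{a+b-1}$.
At $y=1$ the expression becomes $x^a(1-x)^{-a-n}$, in which the coefficient of
$x^n$ is $\binom{2n-1}{n-a}$.
\end{proof}

\begin{stm}{Theorem}{2.8}
Conditional on having rank $s$, a product of $k$ independent uniform members of
$\On$ is uniform on $J_s$. For $1\le r,s\le n$,
\begin{equation}\tag{2.9}
\Pr(Y_{n,k}=s,\ Z_{n,k}\ge r)
=\frac{\lambda_r(s)}{\lambda_r(n)}\sum_{j=s}^nc(s,j)\,\lambda_j(n)^{k+1}.
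\end{equation}
In particular the product equals a given $\gamma\in J_s$ with probability
$|J_s|^{-1}\sum_{j=s}^nc(s,j)\lambda_j(n)^{k+1}$. Furthermore,
\begin{equation}\tag{2.10}
\begin{aligned}
\E(Y_{n,k})&=\sum_{j\ge1}(2j-1)\lambda_j(n)^{k+1}=\E(Z_{n,k+1}^2),\\
\E\bigl(Y_{n,k}(Y_{n,k}-1)\bigr)&=\sum_{j\ge1}(2j-1)j(j-1)\lambda_j(n)^{k+1}.
\end{aligned}
\end{equation}
\end{stm}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are independent, and that for each of them the
probability of a value depends only on its rank. By Lemma~2.6 the same is true of
$\alpha\beta$. The first assertion follows by induction on $k$. Hence, by the
one-factor case of Corollary~2.3(ii),
\begin{equation}\tag{2.11}
\Pr(Z_{n,k}\ge r\mid Y_{n,k}=s)=\lambda_r(s)/\lambda_r(n).
\end{equation}
On averaging over the rank and using Corollary~2.3(i) we find that
\[
\sum_{m=1}^n\Pr(Y_{n,k}=m)\,\lambda_j(m)=\lambda_j(n)^{k+1}
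\quad\text{for } j=1,2,\dots,n.
\]
Multiply by $c(s,j)$ and sum over $j\ge s$. By Result~1.4(i) the left-hand side
becomes $\Pr(Y_{n,k}=s)$, and together with (2.11) this gives (2.9). In the same
way Result~1.4(ii) gives the two sums in (2.10). Finally,
$\E(Z^2)=\sum_j(2j-1)\Pr(Z\ge j)$ for any random positive integer $Z$.
\end{proof}

\begin{rem}[Remarks]
For $n=3$ and $k=2$, formula (2.9) says that of the $100$ products there are
$63$, $36$ and $1$ of ranks $1$, $2$ and $3$, and that $25$ have more than one
orbit. Since the count in Lemma~2.6 is symmetric in $a$ and $b$, the sums
$\sum_{\gamma\in J_s}\gamma$ span a commutative subalgebra of the semigroup
algebra of $\On$.

The profile of a uniform member of $\On$ is the offspring vector of a
Dirichlet-multinomial population model (see \cite{HM}, and \cite{GS} for the
related spectral theory). This accounts for the shape of the case $r=1$ of (2.9).
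If $\lambda_j(n)^k$ is replaced there by $e^{-j(j-1)t/2}$, one obtains Tavar\'e's
formula \cite{Tavare} for the number of ancestors at time $t$ of $n$ individuals
in Kingman's coalescent \cite{Kingman}. The analogue of our next lemma for the
coalescent is due to Liggett and Vandenberg-Rodes \cite{LV}.
\end{rem}

\begin{stm}{Lemma}{2.12}
The polynomial $g_k(z)=\E(z^{Y_{n,k}})$ has only real zeros.
\end{stm}

\begin{proof}
Let $\alpha$ and $\beta$ be independent and uniform on $J_a$ and $\On$
respectively. By Lemma~2.6, the probability that $\alpha\beta$ has rank $s\le a$
is
\begin{equation}\tag{2.13}
\frac{|J_s|}{|J_a|\,|\On|}\binom{n-s}{a-s}\binom{2n-1}{n-a}
=\binom ns\binom{a-1}{s-1}\Big/\binom{n+a-1}{a}.
\end{equation}
Put $g_0=z^n$. By (2.13) and the first assertion of Theorem~2.8 we have
$g_k=L_3L_2L_1g_{k-1}$. Here $L_1$, $L_2$ and $L_3$ are the linear operators on
polynomials of degree at most $n$ given by
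\[
L_1z^a=\frac{(n-1)!}{(n+a-1)!}\,z^a,\qquad L_2=\exp(zD^2),\qquad
L_3z^s=\frac{n!}{(n-s)!}\,z^s,
\]
where $D=d/dz$. Indeed $zD^2z^a=a(a-1)z^{a-1}$, so that
$L_2z^a=\sum_{s=1}^a\frac{a!}{s!}\binom{a-1}{s-1}z^s$ for $a\ge1$.

Let $\mathcal P$ be the set of non-zero polynomials of degree at most $n$ with
non-negative coefficients and no non-real zeros. It is enough to show that each
$L_i$ preserves $\mathcal P$. Let $p\in\mathcal P$. For $L_1$, apply Result~1.2
to $z^{n-1}p(z)$. For $L_3$, apply it to $z^np(1/z)$ and then reverse the
coefficients again.

For $L_2$ we may assume that $\deg p\ge2$. The zeros of $p$ lie in $(-\infty,0]$,
and by Rolle's theorem so do those of $p'$. Let $z$ have argument
$\theta\in(0,\pi)$. Each of $p'(z)/p(z)$ and $p''(z)/p'(z)$ is a non-empty sum of
terms $1/(z+c)$ with $c\ge0$, and so is non-zero with argument in $[-\theta,0)$.
Hence $zp''(z)/p(z)$ has argument in $[-\theta,\theta)$, and is not a negative
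real number. It follows that for $\epsilon>0$ the real polynomial
$p+\epsilon zp''$ has no zero in the open upper half-plane, and thus belongs to
$\mathcal P$. Therefore $(1+zD^2/m)^mp\in\mathcal P$ for every $m\ge1$. These
polynomials have the same leading term as $p$ and converge to $L_2p$, so
$L_2p\in\mathcal P$ by the continuity of zeros.
\end{proof}

\begin{rem}
Formula (2.13) is equation (2.2) of \cite{H93}, where it is asserted for each
individual $\alpha$ of rank $a$. The average over $J_a$ is in fact necessary. If
$n=3$ and $\alpha$ has image $\{1,2\}$, then $\alpha\beta$ is constant for six of
the ten mappings $\beta$, whereas (2.13) equals $\frac12$. By the first assertion
of Theorem~2.8, the averaged form is all that the proof of
\cite[Theorem~2.5]{H93} requires. We now sharpen that theorem.
\end{rem}

\begin{stm}{Theorem}{2.14}
For $n\ge2$ and $1\le k\le n$,
\[
\E(Y_{n,k})=\frac n{k+1}+\frac{k(k+2)}{3(k+1)^2}+O\Bigl(\frac kn\Bigr),\qquad
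\Var(Y_{n,k})=\frac{k(k+2)}{3(k+1)^3}\,n+O(1).
\]
The standardized rank $Y^*_{n,k}=(Y_{n,k}-\E(Y_{n,k}))/\sqrt{\Var(Y_{n,k})}$
satisfies
\[
\sup_y|\Pr(Y^*_{n,k}\le y)-\Phi(y)|=O\bigl(\sqrt{k/n}\bigr).
\]
\end{stm}

\begin{proof}
Let $K=k+1$ and $t=K/n$, so that $0<t\le2$. For $p=0,1,\dots,5$ let
\[
f_p(x)=(2x-1)(x^2-x)^pe^{-t(x^2-x)},\qquad S_p=\sum_{j\ge1}f_p(j).
\]
The Euler--Maclaurin formula gives
\[
S_p=\int_1^\infty f_p(x)\,dx+\frac{f_p(1)}2-\frac{f_p'(1)}{12}
+O\Bigl(\int_1^\infty|f_p^{(4)}(x)|\,dx\Bigr).
\]
The first integral is $p!/t^{p+1}$. In terms of $y=x-\frac12$, the function $f_p$
is a linear combination, with bounded coefficients, of the functions
$y^{2i+1}e^{-ty^2}$ $(0\le i\le p)$. Rescaling $y$ by $\sqrt t$ shows that the
fourth derivative of $y^{2i+1}e^{-ty^2}$ has absolute integral $O(t^{1-i})$, so
the remainder is $O(t^{1-p})$. Also $f_0(1)=1$ and $f_0'(1)=2-t$, while
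$f_p(1)=0$ and $f_p'(1)=O(1)$ for $p\ge1$. Hence
\begin{equation}\tag{2.15}
S_0=\frac1t+\frac13+O(t),\qquad S_p=\frac{p!}{t^{p+1}}+O(t^{1-p})\quad(1\le p\le5).
\end{equation}

Write $M_0$ and $M_1$ for the two sums in (2.10). By Lemma~2.4, (2.15) and the
relation $1/n=t/K$, we have for $p=0,1$
\[
M_p=S_p-\frac{tS_{p+2}}{6n^2}+O\Bigl(\frac{t^2S_{p+4}+tS_{p+3}}{n^4}\Bigr)
=S_p-\frac{(p+2)!}{6K^2t^p}+O(t^{1-p}).
\]
That is,
\[
M_0=\frac1t+\frac{1-K^{-2}}3+O(t),\qquad M_1=\frac1{t^2}-\frac1{K^2t}+O(1).
\]
The first of these is the stated mean, and the variance is
\[
M_1+M_0-M_0^2=\frac{1-K^{-2}}{3t}+O(1),
\]
as claimed. The main term here is at least $n/(8k)$. So the last assertion
follows from Lemma~2.12 and Result~1.3 when $n/k$ exceeds a suitable absolute
constant, and it is trivial otherwise.
\end{proof}

We can now describe the rank and the orbit number together.

\begin{stm}{Theorem}{2.16}
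Let $n\to\infty$, and let $k=k(n)\ge1$.
\begin{enumerate}
\item[(i)] If $k/n\to0$, then the rank and the orbit number are asymptotically
independent: for $x>0$ and real $y$,
\[
\Pr\bigl(Z_{n,k}\ge x\sqrt{n/k},\ Y^*_{n,k}\le y\bigr)\to e^{-x^2}\Phi(y).
\]
\item[(ii)] If $k/n\to\tau\in(0,\infty)$, then $(Y_{n,k},Z_{n,k})$ converges in
distribution to a pair $(Y,Z)$ of random positive integers with
$\Pr(Z\ge r)=e^{-\tau r(r-1)}$ and
\[
\Pr(Y=s,\ Z\ge r)=\lambda_r(s)\sum_{j\ge s}c(s,j)\,e^{-\tau j(j-1)}.
\]
\item[(iii)] If $k/n\to\infty$, then $\Pr(Y_{n,k}=Z_{n,k}=1)\to1$.
\end{enumerate}
\end{stm}

\begin{proof}
(i) Put $r=\lceil x\sqrt{n/k}\,\rceil$ and $u=r(r-1)$, so that $u\sim x^2n/k$.
Let $s=s(n)$ be any sequence of integers with $s\sim n/(k+1)$. Then $s\to\infty$
and $u/s$ is bounded, so $u^2/s^3$ and $u^2/n^3$ tend to $0$. Also
$n/s-1\sim k$. Lemma~2.4 with $K=1$ therefore gives
\[
\frac{\lambda_r(s)}{\lambda_r(n)}
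=(1+o(1))\exp\Bigl(-\frac un\Bigl(\frac ns-1\Bigr)\Bigr)\to e^{-x^2}.
\]
By Theorem~2.14 and Chebyshev's inequality, $(k+1)Y_{n,k}/n\to1$ in probability.
It follows from (2.11) that $\Pr(Z_{n,k}\ge r\mid Y_{n,k})\to e^{-x^2}$ in
probability, and hence in mean. The probability in (i) is thus
$e^{-x^2}\Pr(Y^*_{n,k}\le y)+o(1)$, and Theorem~2.14 gives the limit.

(ii) and (iii). By (2.10) and Lemma~2.4,
\[
\E(Y_{n,k})\le1+\sum_{j\ge2}(2j-1)e^{-kj(j-1)/n}.
\]
Since $1\le Z_{n,k}\le Y_{n,k}$, this proves (iii), and shows that the pairs in
(ii) form a tight sequence. In case (ii), for fixed $r$ and $j$ we have
$\lambda_r(n)\to1$ and $\lambda_j(n)^k\to e^{-\tau j(j-1)}$. For fixed $s$ the
coefficient $c(s,j)$ grows polynomially in $j$, while
$\lambda_j(n)^{k+1}\le e^{-\tau j(j-1)/2}$ for all $j$ once $n$ is large. We may
therefore pass to the limit in (2.9) and in Corollary~2.3(i).
\end{proof}

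\begin{rem}
In (ii) the variable $Y$ alone is distributed as the number of ancestors in
Kingman's coalescent at time $2\tau$, as the theory of exchangeable population
models would predict. Taking $r=s=1$ and using Jacobi's identity, we see that the
probability that the product is constant tends to
$\prod_{m\ge1}(1-e^{-2m\tau})^3$. For the corresponding limit in $T_n$ see
\cite{GHS}.
\end{rem}

\section{Products of decreasing and order-preserving mappings}

For $n\ge2$ a uniform member of $\Cn$ is not exchangeable, so Theorem~2.2 does
not apply. In its place we have the simple fact that a product of decreasing
mappings fixes a point if and only if every factor does. This allows us to use
the decomposition at fixed points that Higgins applied to a single mapping.
Recall from \cite[Theorem~3.1]{H93} that $|\Cn|$ is the Catalan number
$C_n=\binom{2n}n/(n+1)$. Let $W_{n,k}$ be the orbit number of a product of $k$
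independent uniform members of $\Cn$, and put
\[
H_k(z)=\sum_{m\ge0}C_m^kz^m,\qquad h_k=H_k(4^{-k}).
\]
The number $h_k$ is finite because $C_m/4^m\sim(\pi m^3)^{-1/2}$.

\begin{stm}{Lemma}{3.1}
For $r\ge1$ and $m\ge0$,
\[
\Pr(W_{n,k}=r)=\frac{[z^n]\bigl(1-1/H_k(z)\bigr)^r}{C_n^k},\qquad
\E\binom{W_{n,k}-1}m=\frac{[z^n]\bigl(H_k(z)-1\bigr)^{m+1}}{C_n^k}.
\]
\end{stm}

\begin{proof}
Every member of $\Cn$ fixes $1$. It fixes $j>1$ if and only if it maps each of
$\{1,\dots,j-1\}$ and $\{j,\dots,n\}$ into itself, and the two restrictions may
be any decreasing order-preserving mappings of these chains. Cut a $k$-tuple of
members of $\Cn$ immediately before each of its common fixed points. This
expresses it uniquely as a sequence of $k$-tuples, each having exactly one common
fixed point. If $I(z)$ is the generating function of tuples of the latter kind,
then $H_k=1/(1-I)$, and the tuples with $r$ common fixed points are counted by
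$I^r$. This is the first formula.

Similarly, the number of $k$-tuples that fix each of $1=j_0<j_1<\cdots<j_m$ is
$\prod_{i=0}^mC_{j_{i+1}-j_i}^k$, where $j_{m+1}=n+1$. Summing over
$j_1,\dots,j_m$ gives the second formula.
\end{proof}

\begin{stm}{Theorem}{3.2}
Fix $k\ge1$. As $n\to\infty$, $W_{n,k}$ converges in distribution and in moments
to the random variable $W$ with
\[
\Pr(W=r)=\frac r{h_k^2}\Bigl(1-\frac1{h_k}\Bigr)^{r-1}\quad\text{for } r=1,2,\dots.
\]
The limiting mean and variance are $2h_k-1$ and $2h_k(h_k-1)$.
\end{stm}

\begin{proof}
Let $a_i=(C_i/4^i)^k$, so that $a_i\sim(\pi i^3)^{-k/2}$ and
$\sum_{i\ge1}a_i=h_k-1$. Fix $m\ge1$. By Lemma~3.1,
\[
\E\binom{W_{n,k}-1}m=\sum\frac{a_{n_0}a_{n_1}\cdots a_{n_m}}{a_n},
\]
summed over all positive $n_0,\dots,n_m$ with sum $n$. Divide the terms into
$m+1$ classes according to the least index $l$ for which $n_l$ is greatest, and
index the terms of class $l$ by the other $m$ parts. In this class
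$n/(m+1)\le n_l\le n$, so $a_{n_l}/a_n$ is bounded by a constant depending only
on $k$ and $m$. Any fixed choice of the other parts occurs in the class for all
large $n$, and for it $a_{n_l}/a_n\to1$. By dominated convergence, the sum over
each class tends to $(h_k-1)^m$. Hence
\[
\E\binom{W_{n,k}-1}m\to(m+1)(h_k-1)^m.
\]
These limits are the binomial moments of $W-1$, because
$\E\bigl((1+y)^{W-1}\bigr)=\bigl(1-(h_k-1)y\bigr)^{-2}$ for small $y$. Thus all
moments converge. Since $W$ has an exponentially decreasing tail it is determined
by its moments, and convergence in distribution follows. The cases $m=1,2$ give
the mean and variance.
\end{proof}

\begin{rem}[Remarks]
Since $h_1=2$, the case $k=1$ is the limit $r/2^{r+1}$ of
\cite[Theorem~3.8]{H93}. Its mean is $3$ and its variance is $4$; the value $2$
given there for the variance is the standard deviation. For $k=2$ we have
$C_m/4^m=2\bigl|\binom{1/2}{m+1}\bigr|$, and
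$\sum_{i\ge0}\binom{1/2}i^2=4/\pi$ by Gauss's hypergeometric theorem. Hence
$h_2=16/\pi-4$, and the mean orbit number of a product of two random members of
$\Cn$ tends to $32/\pi-9$. Such a product has a single orbit with limiting
probability $h_2^{-2}\approx0.837$. The rule of Theorem~2.2 would give
$1-(3/4)^2=7/16$, so the hypothesis of exchangeability cannot be omitted from
that theorem.
\end{rem}

\end{document}
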